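# Full aging and its logarithmic corrections in the 3d Edwards-Anderson spin glass: rigorous bounds at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the aging time of the three-dimensional Gaussian Edwards-Anderson model with Metropolis dynamics is proportional to the waiting time $t_w$. The result holds at low temperature $T$, uniformly in the volume, for most waiting times up to $e^{b/T}$, where $b>0$ is a constant. The aging part of $1-C$ lies between two multiples of $T\ln(1+t/t_w)$, the quasi-equilibrium part drifts as $T^2\ln t$, and there is no sub-aging sector at order $T$. We also obtain bounds in $t/t_w$ for fluctuation-dissipation violations and in $\omega t_w$ for the AC susceptibility.

## 1 Introduction

A spin glass that has aged for a time $t_w$ relaxes on a time scale commonly written as $t_w^\mu$. Whether aging is full ($\mu=1$) or not has been debated since experiments gave $\mu\simeq0.97$ [1]. Picco, Ricci-Tersenghi and Ritort [2] applied the experimental analysis to simulations of the 3d Edwards-Anderson (EA) model. After subtracting a stationary term, they collapsed the correlation function in the variable $\ln(t+t_w)-\ln t_w$. They attributed the apparent sub-aging to logarithmic corrections, and found an $\omega t$ scaling of the AC susceptibility. They also noted that such collapses hardly distinguish the two scenarios.

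Later work has not settled the matter. Faster quenches bring the experimental $\mu$ closer to one [3], and simulations depend on the cooling rate as well [4]. Long runs with binary couplings show logarithmic deviations from full aging and suggest an additional sector with $\mu\simeq0.6$ [5]. Laws in $\ln(1+t/t_w)$ follow from the hypothesis of log-Poisson quakes [6], and related laws from independent modes with broadly distributed rates [7].

Proofs of aging exist for mean-field and random-energy models [8], and for the East model at low temperature and times exponential in $1/T$ [9]. For the Gaussian EA model, every spin is known to flip finitely often at $T=0$ [10, 11]. The closest general constraint at $T>0$ is the entropy production bound of Cugliandolo, Dean and Kurchan [12]. When the free energy relaxes logarithmically, it gives the fluctuation-dissipation theorem (FDT) only for $t\ll t_w^{1/2}$. We know of no proof that identifies the aging time of the 3d EA model.

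Here we give one for the model of Ref. [2] in a low-temperature window, and in that window we extend the FDT to $t\ll t_w$. We assume no scaling form and nothing about the size or independence of the rearrangements. The main step is to show that the absolute probability current through a site has a bounded time integral.

## 2 The model and the observables

We take
$$\mathcal H=-\sum_{(i,j)}J_{ij}\sigma_i\sigma_j$$
on a periodic cubic lattice of $V=L^3$ sites, with independent standard Gaussian couplings. We assume only $L\ge8$ and $2^{-V}\le T$, so the volume can be arbitrarily large at fixed $T$.

The initial spins are uniformly random. Each site has a Poisson clock of unit rate whose rings carry uniform marks in $[0,1]$. The spin flips if the mark is below
$$c_i(\sigma)=\min\{1,e^{-\Delta_i/T}\},\qquad \Delta_i=2\sigma_i\sum_jJ_{ij}\sigma_j .$$
For given couplings, the law at time $s$ obeys $\partial_s\rho_s=\sum_i\rho_s\mathcal L_i$, where
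$$(\rho\mathcal L_i)(\sigma)=\rho(\sigma^i)c_i(\sigma^i)-\rho(\sigma)c_i(\sigma)$$
and $\sigma^i$ is $\sigma$ with spin $i$ reversed. We write $\|\cdot\|$ for the $\ell^1$ norm and $\nu_i(s)=\sum_\sigma\rho_s(\sigma)c_i(\sigma)$ for the flip rate, so that $\|\rho_s\mathcal L_i\|\le2\nu_i(s)$. A set used as a subscript of $\mathcal L$ or $\nu$ means a sum over its sites.

Brackets denote the average over the dynamics and an overline the average over the couplings. The correlation function is
$$C(t_w,t_w+t)=\overline{\langle\sigma_0(t_w)\sigma_0(t_w+t)\rangle}.$$
Let $R(s',s)$ be the linear response of $\langle\sigma_0(s')\rangle$ to a field on site $0$ at time $s$. By gauge invariance, the responses to fields on other sites average to zero. The zero-field-cooled (ZFC) susceptibility in a uniform field is therefore
$$\chi_{ZFC}(t_w,t_w+t)=\int_{t_w}^{t_w+t}\overline{R(t_w+t,s)}\,ds .$$

Below, $c$ and $K$ are positive numerical constants that may change from line to line. The constants $K_\varepsilon$ depend only on $\varepsilon$.

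## 3 Correlation function relaxations

**Theorem 1.** *There is $b>0$ with the following property, where $t_*=e^{2b/T}$. Let $0<\varepsilon<1$ and let $T$ be small enough, depending only on $\varepsilon$. Then there are a set $\mathcal G\subset[1,e^{b/T}]$, covering a fraction at least $1-\varepsilon$ of this range on a logarithmic scale, and a decomposition*
$$1-C(t_w,t_w+t)=Q(t_w,t)+A(t_w,t)$$
*such that the following holds for all $t_w\in\mathcal G$.*

*(i) For $0\le t\le t_*-t_w$,*
$$c\,T\ln\Big(1+\frac t{t_w}\Big)-T^3\;\le\;A(t_w,t)\;\le\;K_\varepsilon T\ln\Big(1+\frac t{t_w}\Big).$$

*(ii) We have $Q\ge0$, $Q(t_w,0)=0$ and*
$$|Q(t_w,t_2)-Q(t_w,t_1)|\le|U(t_2)-U(t_1)|.$$
*The function $U$ is nondecreasing, does not depend on $t_w$, and satisfies*
$$0\le U\le KT,\qquad |U(t)-U(t_w)|\le K_\varepsilon T^2\,|\ln(t/t_w)| .$$

*(iii) For $1\le t_1\le t_2\le Tt_w$,*
$$Q(t_w,t_2)-Q(t_w,t_1)\ge c\,T^2\ln(t_2/t_1)-K_\varepsilon T^2 .$$

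This is the additive form used in Ref. [2], with the same scaling variable. Parts (ii) and (iii) show that a logarithmic drift of the plateau is present, and that it is smaller than the aging term by one power of $T$. Two consequences concern $\mu$.

*The decorrelation time is proportional to $t_w$.* Fix $z\ge2K$, with $K$ as in (ii), and let $t_z$ be the first $t$ at which $1-C=zT$. For small $T$, (i) and (ii) give
$$e^{z/(2K_\varepsilon)}-1\le t_z/t_w\le e^{(z+1)/c}.$$
The exponent measured from two waiting times $t_w<t_w'$ in $\mathcal G$ is thus
$$\mu=\frac{\ln(t_z'/t_z)}{\ln(t_w'/t_w)}=1+O\Big(\frac1{\ln(t_w'/t_w)}\Big).\tag{1}$$

*There is no sub-aging sector at order $T$.* Fix $0<\mu<1$ and $\alpha>1$. Since $\int[U(\alpha e^{\mu u})-U(e^{\mu u})]\,du\le KT\ln\alpha/\mu$, parts (i) and (ii) give
$$\frac Tb\int_{\mathcal G}\big|C(t_w,t_w+t_w^\mu)-C(t_w,t_w+\alpha t_w^\mu)\big|\,\frac{dt_w}{t_w}=O(T^2).\tag{2}$$
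For $\mu=1$ the same difference is at least $T(c\ln\alpha-K_\varepsilon)$, which is of order $T$ for large fixed $\alpha$.

Sections 3.1–3.5 prove the theorem.

### 3.1 Regular sites and irregular clusters

Call site $i$ *regular* if its six couplings satisfy $|J_{ij}|\le\Lambda$, and $|\sum_j\pm J_{ij}|\ge\delta$ for all choices of signs. Fix $\Lambda\ge21$ and $0<\delta\le1/2$ so that a site is irregular with probability $p\le2^{-500}$. Set $b=\delta/96$, so that $t_*^2=e^{\delta/(24T)}$.

Let $S$ be the connected cluster of irregular sites containing the origin. It is empty if the origin is regular. Its outer boundary $\partial S$ consists of at most $6|S|$ regular sites. Put $n=2^{|S|}$. We use $x,y$ for configurations of $S$ and $\eta$ for those of $\partial S$. Let $H_S(x,\eta)$ be the energy of the bonds touching $S$, and define the gap
$$g=\min_{\eta,\;x\ne y}|H_S(x,\eta)-H_S(y,\eta)|,$$
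with $g=\infty$ if $S$ is empty.

**Lemma 1.** *We have $\overline{n^{20}}\le K$ and $\overline{n^{20}\mathbf 1_{g\le v}}\le Kv+T$ for $v>0$. Consequently $\overline{n^{20}e^{-g/T}}\le KT$.*

*Proof.* Any $k$ sites include at least $k/7$ mutually non-adjacent ones, and these share no bond. Hence $k$ given sites are all irregular with probability at most $p^{k/7}$. At most $(6e)^k$ connected sets of size $k$ contain the origin. This proves the first bound.

Now fix such a set, other than the whole lattice, and one of the at most $2^{8k}$ triples $(\eta,x,y)$. Some bond leaves the set of sites where $x$ and $y$ differ. Its coupling enters the energy difference with coefficient $\pm2$. Given the other couplings, the difference therefore has modulus at most $v$ with probability at most $v$. At most one of the non-adjacent sites touches this bond. The total contribution is at most
$$\sum_k(6e)^k\,2^{28k}\,p^{k/7-1}\,v\le Kv.$$
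The whole lattice contributes at most $2^{20V}p^{V/7}\le2^{-V}\le T$. The last claim follows by integrating the second against $T^{-1}e^{-v/T}dv$. ∎

With $\eta$ held fixed, the cluster is a Markov chain on $n$ states, which we call the *frozen chain*. Its transition matrix $P_r$ is reversible for the probability measure $\pi\propto e^{-H_S/T}$. We leave $\eta$ implicit and use three standard facts.

**(F1)** *$P_r(x,y)\le\pi(y)/\pi(x)$. Starting from $x$, the probability of visiting $y\neq x$ before time $t$ is at most $t|S|\pi(y)/\pi(x)$.*

The first claim is detailed balance. It implies that the rate of jumps into $y$ is at most $\sum_{i\in S}\pi(y^i)c_i(y^i)/\pi(x)\le|S|\pi(y)/\pi(x)$, which gives the second.

**(F2)** *$\int_0^\infty|\partial_rP_r(x,y)|\,dr\le n\sup_rP_r(x,y)$.*

By reversibility, $\partial_rP_r(x,y)$ is a combination of at most $n$ real exponentials. By Rolle's theorem it has at most $n-1$ zeros or vanishes identically. So $P_r(x,y)$ has at most $n$ monotone pieces.

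**(F3)** *Let $\Phi(x,y)=a(x,y)[f(x)-f(y)]$ with $a$ symmetric and nonnegative, and let $\operatorname{div}\Phi(x)=\sum_y\Phi(x,y)$. Then $|\Phi(x,y)|\le\frac12\|\operatorname{div}\Phi\|$.*

Suppose $f(x)>f(y)$. All flows leaving the set $\{f\ge f(x)\}$ are nonnegative, and $\Phi(x,y)$ is one of them. Their sum is the divergence summed over that set. This is at most $\frac12\|\operatorname{div}\Phi\|$, because the total divergence is zero.

### 3.2 The number of flips of a regular spin

Let $N_i=\int_0^{t_*}\nu_i(s)\,ds$ if $i$ is regular, and $N_i=0$ otherwise.

**Lemma 2.** $\overline{N_i^2}\le K$.

The proof uses an energy with percolation weights. This idea comes from the zero-temperature work of De Santis and Newman [11]. Here we must also control the energy that the clusters take from the bath.

*Proof.* By translation invariance it suffices to consider a regular origin. Let $d(i)$ be the least number of regular sites on a path from $0$ to $i$, endpoints included. Choose $\kappa>0$ with $12\Lambda(e^\kappa-1)\le\delta/2$, and put
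$$w_i=e^{-\kappa d(i)},\qquad w_{ij}=\max(w_i,w_j),\qquad W=-\sum_{(i,j)}w_{ij}J_{ij}\sigma_i\sigma_j .$$
All bonds touching an irregular cluster $S'$ have the same weight $w_{S'}$. At a regular site, $w_i\le w_{ij}\le e^\kappa w_i$.

*Regular flips.* A flip of a regular spin changes $W$ by $w_i\Delta_i$, up to an error of at most $\delta w_i/2$. A downhill flip therefore lowers $W$ by at least $3\delta w_i/2$. An uphill flip raises it by at most $Kw_i$. The mean number of uphill flips of $i$ is at most $t_*e^{-2\delta/T}\le1$.

*Flips inside a cluster $S'$.* Cut $[0,t_*]$ at the flips of $\partial S'$. In each resulting interval, the flips in $S'$ change $W$ by $w_{S'}$ times the net change of $H_{S'}$. Allow $H_{S'}$ an increase of $\delta/24$ per interval. A flip of a regular spin $i$ opens at most six intervals, in clusters of weight at most $2w_i$. The allowances it creates thus total at most $\delta w_i/2$.

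During each interval the cluster follows the frozen chain. By the strong Markov property and (F1), the allowance is exceeded with conditional probability at most
$$t_*|S'|\,2^{|S'|}e^{-\delta/(24T)}.$$
The excess is at most $2\|J\|_{S'}$, where $\|J\|_{S'}$ is the sum of $|J_{ij}|$ over the bonds touching $S'$. The mean number of intervals is at most $7|S'|t_*$. By the choice of $t_*$, the mean total excess is at most $14|S'|^22^{|S'|}\|J\|_{S'}$.

*Balance.* After paying its allowances, each downhill regular flip still lowers $W$ by $\delta w_i$. In total $W$ cannot fall by more than $2\sum w_{ij}|J_{ij}|$. Since $w_0\ge1/2$, we obtain
$$N_0\le K\sum_iw_iY_i,\qquad Y_i=1+\sum_j|J_{ij}|+|S_i|^22^{|S_i|}\|J\|_{S_i},$$
where $S_i$ is the cluster of $i$. The counting in Lemma 1, with the Cauchy-Schwarz inequality for each possible cluster, gives $\overline{Y_i^4}\le K$.

Let $i$ be at lattice distance $r\ge1$ from the origin. If $d(i)\le r/2$, some self-avoiding path of $r$ sites from the origin has at least $r/2$ irregular sites. This has probability at most $6^r2^rp^{r/14}\le2^{-r}$. Hence
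$$\big(\overline{w_i^4}\big)^{1/4}\le e^{-\kappa r/2}+2^{-r/4},$$
which is summable over $i$ uniformly in $L$. The Minkowski and Hölder inequalities complete the proof. ∎

### 3.3 The probability current

A spin inside a cluster may flip exponentially many times, but the net current remains small. Define
$$\psi(s)=\begin{cases}2\nu_0(s)&\text{if the origin is regular,}\\[2pt] n^2\big(\|\rho_s\mathcal L_S\|+\nu_{\partial S}(s)\big)&\text{otherwise.}\end{cases}$$
Call the cluster *resonant* if $g\le\sqrt T$, and write $\mathbf 1_{\rm res}$ for the indicator of this event.

**Lemma 3.** *We have $\|\rho_s\mathcal L_0\|\le\psi(s)$, and*
$$\int_0^{t_*}\overline{\psi(s)}\,ds\le K,\qquad\int_0^{t_*}\overline{\mathbf 1_{\rm res}\psi(s)}\,ds\le KT^{1/4}.$$

*Proof.* A regular origin is covered by Lemma 2, so let $S$ be nonempty. For each configuration outside $S$, detailed balance puts the currents between cluster states in the form (F3), with $f=\rho_s/\pi$ and divergence $-\rho_s\mathcal L_S$. Hence $\|\rho_s\mathcal L_0\|\le\frac n2\|\rho_s\mathcal L_S\|\le\psi(s)$.

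Let $O$ be the complement of $S\cup\partial S$. No bond joins $S$ to $O$, so $\mathcal L_S$ and $\mathcal L_O$ commute. Duhamel's formula gives
$$\rho_s=\rho_0\,e^{s\mathcal L_S}e^{s\mathcal L_O}+\int_0^s(\rho_r\mathcal L_{\partial S})\,e^{(s-r)\mathcal L_S}e^{(s-r)\mathcal L_O}\,dr .$$
The semigroup of $\mathcal L_O$ contracts $\|\cdot\|$. By (F2) and linearity, every signed measure $\zeta$ satisfies
$$\int_0^\infty\|\zeta\mathcal L_Se^{r\mathcal L_S}\|\,dr\le n^2\|\zeta\| .$$
Apply $\mathcal L_S$ to Duhamel's formula, take norms and integrate over $s$. This gives
$$\int_0^{t_*}\|\rho_s\mathcal L_S\|\,ds\le n^2\Big(1+2\sum_{i\in\partial S}N_i\Big),$$
and therefore
$$\int_0^{t_*}\psi\,ds\le3n^4\Big(1+\sum_{i\in\partial S}N_i\Big).$$

If $i\in\partial S$ is at distance $r$ from the origin, then $n\ge2^r$. Lemmas 1 and 2 and the Cauchy-Schwarz inequality give
$$\overline{n^4\mathbf 1_{i\in\partial S}N_i}\le K2^{-6r}\big(\overline{n^{20}}\big)^{1/2}.$$
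Summing over $i$ proves the first integral bound. The second follows in the same way from $\overline{n^{20}\mathbf 1_{\rm res}}\le K\sqrt T$. ∎

### 3.4 The decomposition and the upper bounds

For given couplings, let $\Pi(s,t)$ be the probability that $\sigma_0(s)\ne\sigma_0(s+t)$. Then $1-C(s,s+t)=2\overline{\Pi(s,t)}$.

For an irregular origin, let $m_s$ be the marginal of $\rho_s$ on $S\cup\partial S$, and put $F(x,y)=m_s(x,\eta)P_t(x,y)$. Define
$$q(s,t)=\sum_\eta\sum_{x_0\ne y_0}\min\{F(x,y),F(y,x)\},$$
$$\ell(s,t)=\frac12\sum_\eta\sum_{x,y}|F(x,y)-F(y,x)| ,$$
with sums over ordered pairs. For a regular origin put $q=\ell=0$. The decomposition in Theorem 1 is
$$Q=2\,\overline q,\qquad A=2\,\overline{\Pi-q}.$$

**Lemma 4.** *For $t\ge0$ and $s'\ge s$,*
$$\ell(s,t)\le\int_s^{s+t}\psi,\qquad|\Pi(s,t)-q(s,t)|\le2\int_s^{s+t}\psi,$$
$$|q(s',t)-q(s,t)|\le\int_s^{s'}\psi .$$

*Proof.* For a regular origin, $\Pi\le\int\nu_0$ and the claims follow.

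Otherwise, the true and frozen evolutions of $S\cup\partial S$ agree until a boundary spin flips. This occurs during $[s,s+t]$ with probability at most $\int\nu_{\partial S}$. Thus $\|m_{s+t}-m_sP_t\|\le2\int\nu_{\partial S}$. Since $\mathcal L_O$ does not change the marginal,
$$\|m_{s+t}-m_s\|\le\int_s^{s+t}\big(\|\rho_r\mathcal L_S\|+2\nu_{\partial S}(r)\big)\,dr.\tag{3}$$
The flow $F(x,y)-F(y,x)$ has the form (F3), with $f=m_s/\pi$ and divergence $m_s-m_sP_t$. Hence
$$\ell\le\tfrac14n^2\|m_s-m_sP_t\|\le\int_s^{s+t}\psi.$$

In the frozen evolution, the probability that $\sigma_0$ changes lies between $q$ and $q+\ell$. This gives the second claim. The third follows from $|q(s',t)-q(s,t)|\le2\|m_{s'}-m_s\|$, from (3) and from $n\ge2$. ∎

Write each term of $q$ as $\min\{f(x),f(y)\}\,\pi(x)P_t(x,y)$, where $x$ is the state of lower energy. The coefficient of $P_t(x,y)$ is at most one and does not depend on $t$. The variation of $q$ in $t$ is therefore dominated by that of
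$$U_J(t)=2\sum_\eta\ \sum_{x\ne y,\;H_S(x,\eta)\le H_S(y,\eta)}\ \int_0^t|\partial_rP_r(x,y)|\,dr .$$
By (F1) and (F2),
$$q\le U_J(\infty)\le2n^9e^{-g/T}.\tag{4}$$
Put $U=2\overline{U_J}$. Lemma 1 gives $U\le KT$.

We now choose $\mathcal G$, using the one-dimensional Hardy-Littlewood inequality. For a measure of total mass $m$ on $\mathbb R$, it states that the points lying in some interval of mean density above $v$ form a set of length at most $2m/v$.

Apply it, in the variable $\ln s$, to three measures: $\overline\psi\,ds$ and $\overline{\mathbf 1_{\rm res}\psi}\,ds$ on $[1,t_*]$, and $dU(s)$ on $(0,\infty)$. Their masses are at most $K$, $KT^{1/4}$ and $KT$. For each, remove from $0\le\ln t_w\le b/T$ a set of length at most $\varepsilon b/(3T)$. Let $\mathcal G$ be the remaining waiting times. For $t_w\in\mathcal G$ and all $t\le t_*-t_w$,
$$\int_{t_w}^{t_w+t}\overline\psi\le K_\varepsilon T\ln\Big(1+\frac t{t_w}\Big),\tag{5}$$
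$$\int_{t_w}^{t_w+t}\overline{\mathbf 1_{\rm res}\psi}\le K_\varepsilon T^{5/4}\ln\Big(1+\frac t{t_w}\Big).\tag{6}$$
Moreover $|U(t)-U(t_w)|\le K_\varepsilon T^2|\ln(t/t_w)|$ for all $t>0$. This proves (ii). Lemma 4 and (5) prove the upper bound in (i).

### 3.5 The lower bounds

Both lower bounds use a local pattern of couplings that screens two spins from the rest of the lattice.

Take the origin and a neighbor $a$, with $J=J_{0a}\in[1,2]$. Join each of the ten other neighbors of this pair to the next site outwards by a coupling in $[20,21]$. Require all other couplings touching these 22 sites to have modulus at most 3. The twenty outer spins are then regular. They all start at $+1$ with probability $2^{-20}$, and reversing any one of them then costs at least 10.

In this state they exert fields $H_a$ and $H_0$ on the pair. Each field is a sum of five couplings, of which we restrict four to $[0,0.01]$. Write the states of the pair as $(\sigma_a\sigma_0)$. The moves $(--)\to(+-)$ and $(++)\to(+-)$ cost respectively
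$$B=2(J-H_a),\qquad B'=2(J+H_0).$$
These are linear in the two remaining couplings, whose Gaussian density is bounded below on $[-3,3]^2$.

**Lower bound in (i).** Take $B\in[0,1]$, and restrict the fifth coupling of the origin to $[0,0.01]$ as well. The origin is then regular. Start the pair in $(--)$. Three moves matter:

- $(--)\to(+-)$, at rate $\lambda=e^{-B/T}$;
- $(+-)\to(--)$, at rate 1;
- $(+-)\to(++)$, at rate 1.

Every other move of the 22 spins from these states costs at least 1. The probability that one occurs before $t_*$ is at most $22t_*e^{-1/T}\le Ke^{-1/(2T)}$.

In the three-state chain, $(--)$ has probability at least $e^{-\lambda r}$ at time $r$. For $r\ge1$, the flux into $(++)$ is therefore at least
$$\int_0^r\lambda e^{-\lambda r'}e^{-2(r-r')}dr'\ge0.4\,\lambda e^{-\lambda r}.$$
For $1\le r\le t_*$ and small $T$,
$$\int_0^1\lambda e^{-\lambda r}\,dB=\frac Tr\Big(e^{-re^{-1/T}}-e^{-r}\Big)\ge\frac{T}{5r}.\tag{7}$$
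The origin reverses exactly when the chain enters $(++)$. Integrating (7) over $[t_w,t_w+t]$, we see that regular origins contribute to $A$ at least
$$cT\ln(1+t/t_w)-Ke^{-1/(2T)}.$$

Irregular origins cannot cancel this. By (4), non-resonant clusters contribute at least $-Ke^{-1/\sqrt T}$. By Lemma 4 and (6), resonant clusters contribute at least $-K_\varepsilon T^{5/4}\ln(1+t/t_w)$. For small $T$ this proves (i).

**Proof of (iii).** Put $f=m_{t_w}/\pi$ and $\varphi_v=\sigma_0\mathbf 1_{f>v}$. Insert the identity
$$\min\{f(x),f(y)\}=\int_0^\infty\mathbf 1_{f(x)>v}\mathbf 1_{f(y)>v}\,dv$$
in the definition of $q$, and use $\mathbf 1_{x_0\ne y_0}=(1-x_0y_0)/2$. With $(\cdot,\cdot)_\pi$ the scalar product of $L^2(\pi)$, the result is
$$q(t_w,t)=\frac12\sum_\eta\int_0^\infty\big(\varphi_v,(1-P_t)\varphi_v\big)_\pi\,dv-\frac12\,\ell(t_w,t).\tag{8}$$
By the spectral theorem, each scalar product is nondecreasing in $t$. Lemma 4 and (5) give $\overline{\ell(t_w,t_2)}\le K_\varepsilon T^2$ for $t_2\le Tt_w$. It therefore suffices to exhibit terms of (8) that increase enough.

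Take the pattern with $0\le B\le\delta$ and $B\le B'\le B+T$. For $T<\delta$ we have $S=\{0,a\}$. Let $\eta=+$. With probability at least $1/2$, independently of the pair, no outer clock has a mark below $e^{-10/T}$ before $t_*$. The initial law of the pair is at least $\pi/4$, and the frozen chain preserves this inequality. Hence $f\ge2^{-23}$ on all four states.

The levels $v<2^{-23}$ thus contribute $c[\Gamma(t_1)-\Gamma(t_2)]$ to the increase of (8), where $\Gamma(t)=(\sigma_0,P_t\sigma_0)_\pi$. The weights satisfy
$$\pi(--),\ \pi(++)\ge\tfrac16,\qquad \pi(-+)\le\pi(+-)=\lambda\,\pi(--).$$

Every jump enters or leaves one of the two upper states, so $\Gamma(t)\ge1-K\lambda t$. Both edges of the path $(--),(+-),(++)$ have conductance at least $\lambda/6$, and $(-+)$ jumps to $(--)$ at rate 1. The spectral gap is therefore at least $c\lambda$. Since the equilibrium mean of $\sigma_0$ has modulus at most $2/3$, we get $\Gamma(t)\le\frac49+e^{-c\lambda t}$.

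It follows that $\Gamma(t_1)-\Gamma(t_2)\ge1/4$ whenever $K/t_2\le\lambda\le c/t_1$. This allows $B$ a range of length at least $T[\ln(t_2/t_1)-K]$ within $[0,\delta]$, and allows $B'$ a range of length $T$. Averaging over the couplings proves (iii) and completes the proof of Theorem 1. ∎

### 3.6 A note on the ZFC susceptibility and on finite fields

**Theorem 2.** *In the setting of Theorem 1, for $t_w\in\mathcal G$ and $0\le t\le t_*-t_w$,*
$$\big|1-C(t_w,t_w+t)-T\chi_{ZFC}(t_w,t_w+t)\big|\le K_\varepsilon T\ln\Big(1+\frac t{t_w}\Big).$$

The natural size of $1-C$ is $T$. The violation is negligible on this scale for all $t\ll t_w$.

*Proof.* As in Ref. [12], we express the violation through the probability current. Let $G(\sigma)$ be the mean of $\sigma_0(s')$ given the configuration $\sigma$ at time $s<s'$. The master equation gives
$$\partial_s\langle\sigma_0(s)\sigma_0(s')\rangle=-2\sum_\sigma\rho_s(\sigma)c_0(\sigma)\,\sigma_0\,G(\sigma^0).$$
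Almost surely $\Delta_0\ne0$, and only the uphill rates depend on a small field. Hence
$$TR(s',s)=-2\sum_{\sigma:\,\Delta_0>0}\rho_s(\sigma)c_0(\sigma)\,\sigma_0\,[G(\sigma^0)-G(\sigma)].$$
Subtracting and pairing $\sigma$ with $\sigma^0$, we find
$$TR(s',s)-\partial_s\langle\sigma_0(s)\sigma_0(s')\rangle=-2\sum_{\sigma:\,\Delta_0>0}\sigma_0\,G(\sigma)\,(\rho_s\mathcal L_0)(\sigma).$$
By Lemma 3 the modulus is at most $\|\rho_s\mathcal L_0\|\le\psi(s)$. Integrating and averaging gives, for all $s<s'$,
$$|1-C(s,s')-T\chi_{ZFC}(s,s')|\le\int_s^{s'}\overline\psi .\tag{9}$$
The theorem follows from (5). ∎

Ref. [2] found a smaller apparent $\mu$ when a finite field $h$ is switched on at $t_w$. Our pattern shows that a field $h\gg T$ does shorten the time scale.

Let $0\le2h\le T\ln t_w\le b$ and $\tilde t_w=t_we^{-2h/T}$. For $B\in[2h,1]$, the field raises the escape rate from $\lambda$ to $\lambda'=\lambda e^{2h/T}$. At a lag $r\ge1$ the flux into $(++)$ is at least
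$$0.4\,e^{-\lambda t_w}\lambda'e^{-\lambda'r}=0.4\,\lambda'e^{-\lambda'(\tilde t_w+r)}.$$
Integrating as in (7) gives, for $1\le t\le t_*-t_w$,
$$1-C\ge cT\ln\frac{\tilde t_w+t}{\tilde t_w+1}-T^3 .$$
So $t_z$ is at most a constant times $t_we^{-2h/T}$. This is a rigorous form of the Zeeman reduction of the effective waiting time used in experiments [13].

## 4 AC susceptibility relaxations

Apply the field $h(s)=h_0\cos[2\pi\omega(s-t_w)]$ during an integer number $k$ of periods, starting at the age $t_w$. Assume that the duration $\theta=k/\omega$ is at most $t_w$. If $M$ is the magnetization to first order in $h_0$, the in-phase and out-of-phase susceptibilities are given by
$$\chi'+i\chi''=\frac2{h_0\theta}\int_{t_w}^{t_w+\theta}M(s)\,e^{2\pi i\omega(s-t_w)}\,ds .\tag{10}$$

**Theorem 3.** *In the setting of Theorem 1, let $t_w\in\mathcal G$ and $\chi_0=Q(t_w,t_w)/T\in[0,K]$. Then*
$$|\chi'+i\chi''-\chi_0|\le K_\varepsilon\,k\Big[\frac k{\omega t_w}+T\Big(1+\ln\frac{\omega t_w}k\Big)\Big].$$

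*Proof.* For $t_w\le s<s'\le t_w+\theta$, put $E(s,s')=\chi_{ZFC}(s,s')-\chi_0$. Equation (9) and Lemma 4 give
$$|T\chi_{ZFC}(s,s')-Q(t_w,s'-s)|\le K\int_{t_w}^{t_w+\theta}\overline\psi .$$
By (5) and Theorem 1(ii),
$$|E(s,s')|\le K_\varepsilon\Big[\frac\theta{t_w}+T\ln\frac{t_w}{s'-s}\Big].$$
Integrating $M(s')=\int_{t_w}^{s'}\overline{R(s',s)}\,h(s)\,ds$ by parts, we get
$$M(s')=\chi_0h(s')+h_0E(t_w,s')+\int_{t_w}^{s'}\dot h(s)E(s,s')\,ds .$$
Insert this in (10). The first term gives $\chi_0$. The other two are bounded as claimed, because $|\dot h|\le2\pi kh_0/\theta$ and $\int_0^\theta\ln(t_w/r)\,dr=\theta[1+\ln(t_w/\theta)]$. ∎

For fixed $k$ and $T\to0$, the susceptibility is thus real and independent of frequency throughout $1\ll\omega t_w\le e^{o(1/T)}$. As the frequency is lowered from this range, a departure of order one can appear only when $\omega t_w$ is of order one. This is the variable in which the AC data of Refs. [1, 2] collapse.

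## 5 Conclusions

Ref. [2] proposed full aging with logarithmic corrections on the basis of data collapses. In a low-temperature window we have derived its scaling variable from the microscopic dynamics of the same model, uniformly in the volume. The exponent is $\mu=1$ up to the logarithmic correction (1), and (2) excludes a sub-aging sector of comparable amplitude. The logarithmic drift of the plateau is bounded below as well as above. The order $T\ln(1+t/t_w)$ of the aging term agrees with the numerical fit $C\simeq(1+t/t_w)^{-0.25T/T_c}$ reported in [6].

The result has three limits.

1. It gives bounds of matching order for most waiting times. It does not prove convergence to a single master curve, and for the responses it gives upper bounds only.
2. The constants are not optimized. Both $b$ and the admissible temperatures are far below the values relevant to simulations.
3. The proof neither uses nor establishes spin-glass order. The limit $t_w\to\infty$ at fixed $T<T_c$ remains open.

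Equation (9) holds at all times and temperatures, with $\overline{\|\rho_s\mathcal L_0\|}$ in place of $\overline\psi$. A bound on the time integral of this current beyond $t_*$ would therefore carry the FDT estimate to longer times.
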